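\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,a4wide}

\newcommand{\one}{\mathbf{1}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title[Free Products of $C(K)$-Spaces]{Free Products of $C(K)$-Spaces: A Short Proof of the Join Representation}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
We give a short proof of the theorem of Mart\'inez-Fern\'andez and Tradacete which represents the Banach lattice free product $C(K_1)\ast C(K_2)$ as the space of continuous functions on the join $K_1\ast K_2$, with an explicit norm. We check the universal property directly, writing the common extension of two lattice homomorphisms as a composition operator. The argument uses neither free Banach lattices nor the prior existence of free products. It applies equally to finitely many Banach lattices with strong units.
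\end{abstract}

\subjclass[2020]{46B42, 46M15, 46E05}

\keywords{Banach lattice; Free product; Topological join; Composition operator}

\maketitle

\section{Introduction}

The aim of this note is to give a direct proof of the join representation for free products of $C(K)$-spaces. The free product, or coproduct, of Banach lattices $X_1$ and $X_2$ is a Banach lattice $X_1\ast X_2$ containing both, to which any two lattice homomorphisms $X_1\to Y$ and $X_2\to Y$ have a unique common extension, with no increase in norm. Mart\'inez-Fern\'andez and Tradacete constructed it in \cite{MT1} by means of free Banach lattices, which go back to de Pagter and Wickstead \cite{dPW} and to Avil\'es, Rodr\'iguez and Tradacete \cite{ART}.

Their main representation theorem \cite[Theorem~6.2]{MT1} says that $C(K_1)\ast C(K_2)$ is lattice isomorphic, with constant $2$, to the space of continuous functions on the join $K_1\ast K_2$. It also identifies the canonical embeddings and the norm. This result is behind the non-free factors of free Banach lattices found in \cite{MT1}, and it is a basic tool in the sequel \cite{MT2}. The sequel quotes it from \cite{MT1} and links to a Lean formalization, which we have not examined. We know of no other written proof.

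The proof in \cite{MT1} begins with the abstract free product, a quotient of a free Banach lattice (Theorem~3.3 there). One shows that the factors generate a dense sublattice (Proposition~3.7) and that the free product norm is maximal on it (Proposition~3.11), and deduces that $C(K_1)\ast C(K_2)$ has a strong unit (Proposition~6.1). Kakutani's theorem then produces a compact space, which is identified with the join by an argument with nets, treating the two ends of the join separately. A second use of maximality gives the norm.

Our approach is to apply Kakutani's theorem in the \emph{target} $Y$, where the required unit is available from the start. Two lattice homomorphisms $T_i:C(K_i)\to Y$ take values in the ideal generated by $T_1\one+T_2\one$, and this ideal is a space $C(\Omega)$. They determine a map $\sigma:\Omega\to K_1\ast K_2$, which is continuous because its graph is closed, and their only common extension is $f\mapsto f\circ\sigma$. In this way the existence of the free product, its representation and its norm are obtained at once. None of the four auxiliary results above is needed, nor is any description of the neighborhoods in the join.

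The ingredients are not new. The formula for the norm, and the observation that a normalized pair of real-valued lattice homomorphisms amounts to a point of the join, are taken from \cite{MT1}. Representing a principal ideal as $C(\Omega)$ and then composing functions is a standard way of constructing the Yudin--Krivine functional calculus (see \cite[Section~1.d]{LT2} and \cite{LaT}). A similar device is familiar from the theory of Fremlin's tensor product \cite{Fremlin}, where $K_1\times K_2$ takes the place of the join. Our contribution is to notice that it proves the whole of \cite[Theorem~6.2]{MT1}.

Section~\ref{sec:preliminaries} contains the definitions and the two textbook facts on which we rely. The theorem is proved in Section~\ref{sec:CK}. In Section~\ref{sec:units} we record its extension to finitely many factors with arbitrary complete lattice norms.

\section{Preliminaries}\label{sec:preliminaries}

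\subsection{Free products}
All Banach lattices are real. A \emph{free product} of Banach lattices $X_1,\ldots,X_n$ consists of a Banach lattice $X$ and contractive lattice homomorphisms $\varphi_i:X_i\to X$ with the following property. Whenever $T_i:X_i\to Y$ are lattice homomorphisms into a Banach lattice, exactly one lattice homomorphism $T:X\to Y$ satisfies $T\varphi_i=T_i$ for all $i$, and moreover $\|T\|\leq\max_i\|T_i\|$.

Between two free products of the same family, this property gives contractive lattice homomorphisms in both directions which respect the maps $\varphi_i$. By uniqueness they are inverse to each other. Hence, to identify $X_1\ast\cdots\ast X_n$ lattice isometrically, it suffices to exhibit one free product.

\subsection{Spaces of continuous functions}
We write $\one$ for the constant function $1$ on any space, and $\delta_x$ for evaluation at $x$. The following facts are classical; see \cite[Theorems~2.33, 4.21 and 4.29]{AB}.

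\begin{enumerate}
\item[(A)] If $K$ is a non-empty compact Hausdorff space and $u:C(K)\to\mathbb R$ is a lattice homomorphism, then $u=u(\one)\,\delta_x$ for some $x\in K$.
\item[(B)] (Kakutani) If $Y$ is a Banach lattice and $e\in Y_+$, then the ideal
\[
Y_e=\{z\in Y:\ |z|\leq\lambda e\text{ for some }\lambda\geq0\}
\]
is lattice isomorphic to $C(\Omega)$ for some compact Hausdorff space $\Omega$, with $e$ corresponding to $\one$. (For $e=0$, take $\Omega=\emptyset$.)
\end{enumerate}

Note that a positive operator $S:C(K)\to Y$ with $S\one\leq e$ takes values in $Y_e$, since $|Sf|\leq\|f\|_\infty\, e$.

\subsection{Topological join}\label{subsec:join}
Let $K_1$ and $K_2$ be compact Hausdorff spaces. We take them to be non-empty, as is implicit in \cite{MT1} and explicit in \cite{MT2}. The \emph{join} $K_1\ast K_2$ is the quotient space of $K_1\times K_2\times[0,1]$ in which the class $[x,y,t]$ of $(x,y,t)$ forgets $y$ when $t=0$ and forgets $x$ when $t=1$. For $g\in C(K_1)$ and $h\in C(K_2)$, the expression
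\[
L(g,h)[x,y,t]=(1-t)g(x)+th(y)
\]
respects these identifications, so it defines a continuous function on $K_1\ast K_2$. For scalars $a,b$ we abbreviate $L(a\one,b\one)$ to $L(a,b)$.

The functions $L(g,h)$ \emph{separate the points} of the join. Indeed, the value of $L(0,1)$ at $[x,y,t]$ is $t$. The values of the functions $L(g,0)$ then determine $x$ if $t<1$, and those of the functions $L(0,h)$ determine $y$ if $t>0$. In particular, the compact space $K_1\ast K_2$ is Hausdorff.

\section{Free Products of $C(K)$-Spaces}\label{sec:CK}

\begin{theorem}[{\cite[Theorem~6.2]{MT1}}]\label{thm:join}
Let $K_1$ and $K_2$ be non-empty compact Hausdorff spaces. The formula
\[
\|f\|_*=\inf\big\{a+b:\ a,b\geq0,\ |f|\leq L(a,b)\big\}
\]
defines a lattice norm on $C(K_1\ast K_2)$ such that
\begin{equation}\label{eq:equivalent}
\|f\|_\infty\leq\|f\|_*\leq2\|f\|_\infty.
\end{equation}
With this norm and the maps $\varphi_1(g)=L(g,0)$ and $\varphi_2(h)=L(0,h)$, the space $C(K_1\ast K_2)$ is the free product $C(K_1)\ast C(K_2)$.
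\end{theorem}

\begin{proof}
Write $J=K_1\ast K_2$. For $a,b\geq0$ we have $L(a,b)\leq(a+b)\one$ and $L(a,a)=a\one$, which gives \eqref{eq:equivalent}. Since $L$ is linear, it follows that $\|\cdot\|_*$ is a complete lattice norm. The maps $\varphi_i$ are lattice homomorphisms, and they are contractive because $|L(g,h)|\leq L(\|g\|_\infty,\|h\|_\infty)$.

Let $T_i:C(K_i)\to Y$, $i=1,2$, be lattice homomorphisms into a Banach lattice, and set $e=T_1\one+T_2\one$. Both maps take values in $Y_e$, which we identify with $C(\Omega)$ as in (B).

\smallskip
\emph{Existence.} We claim that for each $\omega\in\Omega$ there is exactly one $p\in J$ such that
\begin{equation}\label{eq:key}
(T_1g+T_2h)(\omega)=L(g,h)(p)
\qquad\text{for all } g\in C(K_1),\ h\in C(K_2).
\end{equation}
By (A), $\delta_\omega T_1=s\,\delta_x$ and $\delta_\omega T_2=t\,\delta_y$ for some $x\in K_1$, $y\in K_2$ and $s,t\geq0$. Here $s+t=e(\omega)=1$, so $p=[x,y,t]$ is a solution. There is no other, because the functions $L(g,h)$ separate points. Denote this solution by $\sigma(\omega)$.

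The graph $G$ of $\sigma:\Omega\to J$ is the set of pairs $(\omega,p)$ satisfying \eqref{eq:key}, so it is closed in $\Omega\times J$. Hence $\sigma$ is continuous: for closed $F\subseteq J$, the set $\sigma^{-1}(F)$ is the projection of the compact set $G\cap(\Omega\times F)$. We may therefore define a lattice homomorphism
\[
T:C(J)\to C(\Omega)=Y_e\subseteq Y,\qquad Tf=f\circ\sigma,
\]
and \eqref{eq:key} says that $T\varphi_1=T_1$ and $T\varphi_2=T_2$.

\smallskip
\emph{Uniqueness.} Let $R:C(J)\to Y$ be a lattice homomorphism with $R\varphi_i=T_i$ for $i=1,2$. Then $R\one=RL(1,1)=e$, so $R$ takes values in $C(\Omega)$. Given $\omega\in\Omega$, fact (A) yields $p\in J$ with $(Rf)(\omega)=f(p)$ for all $f\in C(J)$. Taking $f=L(g,h)$ gives \eqref{eq:key}, so $p=\sigma(\omega)$. Thus $R=T$.

\smallskip
\emph{Norm.} If $|f|\leq L(a,b)$ with $a,b\geq0$, then $|Tf|\leq aT_1\one+bT_2\one$, and so
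\[
\|Tf\|\leq(a+b)\max\{\|T_1\|,\|T_2\|\}.
\]
Hence $\|Tf\|\leq\max\{\|T_1\|,\|T_2\|\}\,\|f\|_*$, as required.
\end{proof}

\begin{remark}
The properties of $C(K_1)\ast C(K_2)$ which precede the representation in \cite{MT1} can now be read off from it. The element $\varphi_1(\one)+\varphi_2(\one)$ is the constant function $\one$, so it is a strong unit. The sublattice generated by the two factors contains $\one$ and separates points, so it is dense by the Stone--Weierstrass theorem.
\end{remark}

\section{Free Products of Banach Lattices with Strong Units}\label{sec:units}

The norms of the factors played no part in the existence or the uniqueness of $T$, and neither did the fact that there were only two of them. By (B), a non-zero Banach lattice with a strong unit is a space $C(K)$ with a complete lattice norm. Such a norm is equivalent to the supremum norm, because positive operators between Banach lattices are bounded.

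For non-empty compact Hausdorff spaces $K_1,\ldots,K_n$, let $J=K_1\ast\cdots\ast K_n$ be the quotient of
\[
K_1\times\cdots\times K_n\times\Big\{t\in[0,1]^n:\ \sum_{i=1}^nt_i=1\Big\}
\]
which forgets the coordinate $x_i\in K_i$ whenever $t_i=0$. Define lattice homomorphisms $\varphi_i:C(K_i)\to C(J)$ by $\varphi_i(g)[x,t]=t_ig(x_i)$.

\begin{proposition}\label{prop:units}
For $i=1,\ldots,n$, let $X_i$ be $C(K_i)$ equipped with a complete lattice norm. Then $C(J)$, with the maps $\varphi_i$ and the norm
\[
\|f\|_*=\inf\Big\{\sum_{i=1}^n\|g_i\|_{X_i}:\ g_i\in(X_i)_+,\ |f|\leq\sum_{i=1}^n\varphi_i(g_i)\Big\},
\]
is the free product $X_1\ast\cdots\ast X_n$.
\end{proposition}

\begin{proof}
Choose $m,M>0$ with $m\|\cdot\|_\infty\leq\|\cdot\|_{X_i}\leq M\|\cdot\|_\infty$ for all $i$. Since $\|\varphi_i(g)\|_\infty\leq\|g\|_\infty$ and $\sum_i\varphi_i(\one)=\one$, we have
\[
m\|f\|_\infty\leq\|f\|_*\leq nM\|f\|_\infty.
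\]
Thus $\|\cdot\|_*$ is a complete lattice norm, and each $\varphi_i$ is contractive by its definition. As in Subsection~\ref{subsec:join}, the functions $\varphi_i(g)$ separate the points of $J$.

Given lattice homomorphisms $T_i:X_i\to Y$, put $e=\sum_iT_i\one$ and identify $Y_e$ with $C(\Omega)$. For $\omega\in\Omega$, fact (A) gives $\delta_\omega T_i=t_i\delta_{x_i}$ with $t_i\geq0$ and $\sum_it_i=1$. So $\sigma(\omega)=[x,t]$ is the only point $p\in J$ such that
\[
(T_ig)(\omega)=\varphi_i(g)(p)\qquad\text{for all } i \text{ and all } g\in X_i.
\]
With this identity in place of \eqref{eq:key}, the proof of Theorem~\ref{thm:join} shows that $\sigma$ is continuous and that $Tf=f\circ\sigma$ is the only lattice homomorphism with $T\varphi_i=T_i$ for all $i$. Finally, if $|f|\leq\sum_i\varphi_i(g_i)$, then $|Tf|\leq\sum_iT_ig_i$. Taking norms and then the infimum over the $g_i$ gives $\|Tf\|\leq\max_i\|T_i\|\,\|f\|_*$.
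\end{proof}

\begin{remark}
When $n=2$ and both $K_i$ are finite, Proposition~\ref{prop:units} gives the norm formula of \cite[Lemma~7.2]{MT1}. When every $X_i$ is $\mathbb R$, the join is a simplex, and extending functions by positive homogeneity to $\mathbb R^n_+$ we recover \cite[Proposition~3.13]{MT1}. In the latter case $T$ is the Yudin--Krivine functional calculus of the positive elements $T_1\one,\ldots,T_n\one$.
\end{remark}

\end{document}
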